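\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Note}{Note}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Res{\operatorname{Res}}

\title{Gamow vectors and Borel summation in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave function $\psi(x,t)$ for Hamiltonians $H=-\Delta+V$ on
$\RR^n$, $n\ge1$, where $V$ is real and bounded, and both $V$ and $\psi(x,0)$
have compact support.

For almost every $V$, in the sense of prevalence, and for all $t>0$, we prove
that $\psi$ is the sum of its bound states, a Laplace integral, and an
absolutely convergent series of Gamow vectors. In odd dimensions the integral
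is the Borel sum of the asymptotic series of $\psi$ in powers of $t^{-1/2}$,
and the Gamow vectors are complete on a ball containing the support of $V$.
This extends a one-dimensional theorem of Costin and Huang. No smoothness or
symmetry is required.

The result is false for some potentials: in each dimension there are smooth
$V$ for which both the integral and the series diverge at all times. For every
one-dimensional or radial $V$ the decomposition still holds, once the terms are
grouped and the direction of summation is slightly changed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A resonance of a Schr\"odinger operator is a pole of the analytically continued
resolvent, and its Gamow vector is the associated outgoing solution of the
stationary equation. Their physical meaning is dynamical. Each resonance should
add one decaying exponential to the wave function, and the rest should describe
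the dispersion of a nearly free particle. Expansions of this kind have long
been used in nuclear physics \cite{Be}, \cite{GP}.

The general rigorous expansions contain finitely many resonances and an error
term, see \cite{Va}, \cite{DZ}. For the Schr\"odinger evolution they do not
isolate the exponentials, which are smaller than every term of the usually
divergent dispersive series.

\subsection{Resonances and exact expansions}
Costin and Huang \cite{CH} resolved this difficulty in one dimension. They
subtracted the Borel sum of the dispersive series and showed that what is left
is a convergent series of Gamow vectors, for all $t>0$. Their potential and
initial condition are $C^2$ on their compact supports. Their proof locates the
large resonances by WKB analysis, under a genericity condition involving the
endpoint behavior of $V$. We know of no comparable theorem for non-radial
potentials in higher dimensions.

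There are two obstacles to such a theorem. Determinant estimates bound the
continued resolvent at frequency $k$, away from the poles, only by about
$\exp(C|k|^n)$, whereas the factor $e^{-ik^2t}$ decays at most like a Gaussian.
Moreover, they say nothing about the residue at an individual pole.

In this paper both obstacles are overcome for almost every potential, without
locating any resonance. The Green's function is symmetric in its two arguments.
We deduce that if it is large at some $k$, then a very small change of $V$ near
one or two points turns $k$ into a pole. Jensen's formula shows that this is
rare. The size of a residue is in turn controlled by the speed at which the
pole moves with $V$, and the average speed is bounded by counting how often
poles cross a line.

Several of these ideas have precedents. Sj\"ostrand used symmetry to bound
small singular values under random multiplicative perturbations \cite{Sj1}, and
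obtained a Weyl law for semiclassical resonances near the real axis \cite{Sj2}.
Two-site perturbations and fractional moments go back to Aizenman and Molchanov
\cite{AM}. For matrices, the regularization of eigenvalue condition numbers by
noise is studied in \cite{BKMS}. Simplicity of resonances in the sense of Baire
is due to Klopp and Zworski \cite{KZ}. The results on generic potentials in
\cite{ChH}, \cite{DV}, \cite{Cu} concern the number of resonances. The contour
deformation we use is that of \cite{CH}.

It is natural to ask whether the theorem holds for \emph{every} bounded
compactly supported potential. The answer is no, even for smooth potentials on
the line (Theorem \ref{T3}). The reason is that deep resonances can be placed
almost at will. For $L^1$ potentials on the half-line this freedom is known
from the work of Korotyaev \cite{Ko} and of Belov and Gubkin \cite{BG}; in
particular \cite{BG} yields infinitely many resonances on a given ray.

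\section{Setting and main results}

Let $n\ge1$, let $B_a$ be the ball $\{|x|<a\}$ in $\RR^n$, and let $B=B_1$. We
consider
\[
 i\partial_t\psi=H\psi,\qquad H=-\Delta+V,\qquad \psi(\cdot,0)=\psi_0,
\]
where:

(a) $V$ belongs to the space $\mathcal V$ of real bounded functions vanishing
outside $B$. (Any other ball is reduced to $B$ by scaling.)

(b) $\psi_0\in L^2(\RR^n)$ has compact support.

We write $\mathcal D=\mathcal V\cap C^\infty(\RR^n)$, with the $C^\infty$
topology. The pairing $(f,g)=\int fg$ is bilinear, $u\otimes u$ is the operator
$f\mapsto(u,f)u$, and $\|T\|_a$ is the norm of $1_{B_a}T1_{B_a}$ on $L^2$.

The resolvent $R(k)=R_V(k)=(H-k^2)^{-1}$, $\Im k>0$, continues meromorphically,
as a map $L^2_{\rm comp}\to L^2_{\rm loc}$, to $\CC$ if $n$ is odd and to the
Riemann surface of the logarithm if $n$ is even. By a pole we always mean a
nonzero one. There are no poles with $\arg k=0$. Those with $0<\arg k<\pi$
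correspond to the negative eigenvalues $E_1,\dots,E_N$, with real orthonormal
eigenfunctions $\psi_l$. Poles in a sector of finite opening do not accumulate
at $0$. For these facts see \cite{DZ}, \cite{Va}, \cite{Vo}.

The contribution of a pole $k_j$ to the evolution is
\[
 \mathcal G_j(t)=-\Res_{k=k_j}\ 2k\,e^{-ik^2t}R(k).
\]
We call $k_j$ \emph{simple} if $R(k)-\Gamma_j\otimes\Gamma_j/(k_j^2-k^2)$ is
holomorphic at $k_j$ for some function $\Gamma_j$, the Gamow vector. In that
case
\[
 \mathcal G_j(t)\psi_0=g_j\Gamma_j(x)e^{-\gamma_jt},\qquad
 g_j=(\Gamma_j,\psi_0),\quad \gamma_j=ik_j^2 .
\]

Fix $\theta\in(0,\pi/2)$ and let $\Omega_\theta=\{-\theta<\arg k<0\}$. Let
$\mathcal C$ be the contour which comes from infinity along $\arg k=\pi-\theta$,
passes clockwise around $0$ on an arc of radius smaller than the modulus of any
pole with $-\pi/2\le\arg k\le\pi$, and leaves along $\arg k=-\theta$. The
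dispersive part of $\psi$ is
\[
 \Phi(t)=\frac1{2\pi i}\int_{\mathcal C}2k\,e^{-ik^2t}R(k)\psi_0\,dk .
\]
In the variable $p=ik^2$ this is a Laplace integral around the ray
$\arg p=\pi/2-2\theta$. The usual direction $p>0$, the one in \cite{CH}, is
$\theta=\pi/4$. The decomposition in question is
\begin{equation}\label{dec}
 \psi(t)-\Phi(t)=\sum_{l=1}^N(\psi_l,\psi_0)\,\psi_l\,e^{-iE_lt}
 +\sum_{k_j\in\Omega_\theta}\mathcal G_j(t)\psi_0 .
\end{equation}

For odd $n$, let $P_0$ be the orthogonal projection on $\ker H$ and put
\begin{equation}\label{F}
 F(p)=-\frac1{2\pi}\big(R(k)-R(-k)\big)\psi_0,\qquad k=e^{-i\pi/4}\sqrt p .
\end{equation}
By the spectral theorem $R(k)=-P_0k^{-2}+O(k^{-1})$ at $0$. Hence
$F(p)=\sum_{j\ge0}c_jp^{j-1/2}$ for small $p$, so $F$ is the Borel transform of
the formal series $\tilde\psi=\sum_{j\ge0}(j-\frac12)!\,c_j\,t^{-j-1/2}$. We
write $\mathcal{LB}\tilde\psi$ for the Laplace transform of $F$ along
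$\arg p=\pi/2-2\theta$. For even $n$ the expansion at $0$ contains logarithms,
and we leave $\Phi$ as an integral.

\begin{Theorem}\label{T1}
There is a compactly supported probability measure $\mu$ on $\mathcal D$,
depending only on $n$, with the following property. For every
$V_0\in\mathcal V$, every $\theta\in(0,\pi/2)$ and $\mu$-almost every $W$, the
potential $V=V_0+W$ satisfies {\rm(i)--(iv)}.

{\rm(i)} All poles with $|\arg k_j|\le\pi$ are simple, and for large $|k_j|$
\[
 \|\Gamma_j\|_{L^2(B)}\le\exp(C\log^2|k_j|).
\]

{\rm(ii)} There are no poles on the ray $\arg k=-\theta$. For every $a$ we have
$\|R(k)\|_a\le e^{C_a|k|}$ on this ray, for large $|k|$.

{\rm(iii)} The decomposition \eqref{dec} holds for every $\psi_0$ and all
$t>0$. The series converges absolutely, uniformly on compact sets in $x$. More
precisely, if $\operatorname{supp}\psi_0\subset B_a$ and $k_j\in\Omega_\theta$
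is large, then for some $c>0$
\[
 \|g_j\Gamma_je^{-\gamma_jt}\|_{C^1(B_a)}\le
 \|\psi_0\|\exp\big(C_a|k_j|-ct|k_j|\log|k_j|\big).
\]

{\rm(iv)} If $n$ is odd, $\tilde\psi$ is the asymptotic series, as
$t\to\infty$, of $\psi$ minus its bound states. It is Borel summable, and
$\Phi(t)=P_0\psi_0+\mathcal{LB}\tilde\psi(t)$ for all $t>0$.
\end{Theorem}

Thus (i)--(iv) hold for almost every $V$ in the sense of prevalence \cite{HSY},
both in $\mathcal V$ and in $\mathcal D$. The exceptional set does not depend on
$\psi_0$ or $t$.

\begin{Corollary}\label{compl}
If $n$ is odd then, for almost every $V$, the restrictions to $B$ of the
$\Gamma_j$, taken over all poles, span a dense subspace of $L^2(B)$.
\end{Corollary}

For particular potentials we have one positive and one negative result.

\begin{Theorem}\label{T2}
Let $V\in\mathcal V$, and assume that $n=1$ or that $V$ is radial. For almost
every $\theta$ there are radii $\rho_m\to\infty$ such that \eqref{dec} holds in
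$L^2_{\rm loc}$ for every $\psi_0$ and all $t>0$, the series being the limit of
its partial sums over $|k_j|<\rho_m$. If $n$ is odd, $\tilde\psi$ is Borel
summable in the corresponding direction and
$\Phi=P_0\psi_0+\mathcal{LB}\tilde\psi$.
\end{Theorem}

\begin{Theorem}\label{T3}
Fix $n$, $\theta$, and a nonzero radial $\psi_0\ge0$ in
$C_c^\infty(\{|x|>1\})$. Put $g_V(k)=(\psi_0,R_V(k)\psi_0)$. For all $V$ in a
dense $G_\delta$ subset of the radial functions in $\mathcal D$:

{\rm(i)} $\int_m^\infty|g_V(\rho e^{-i\theta})|\,e^{-\rho^3}d\rho=\infty$ for
every $m\ge1$;

{\rm(ii)} $g_V$ has first order poles $k_j\in\Omega_\theta$ of arbitrarily large
modulus with $|\Res_{k_j}g_V|>e^{|k_j|^3}$.

Consequently, for every $t>0$, the integral defining $\Phi$ is not absolutely
convergent and the terms of the series in \eqref{dec} are unbounded. If $n$ is
odd, $\tilde\psi$ is not Borel summable in the given direction.
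\end{Theorem}

\begin{Note}
(i) For $n=1$ the data in Theorem \ref{T3} satisfy the smoothness hypotheses of
\cite{CH}. Hence a nondegeneracy condition, such as the one entering the proof
there, is needed for that theorem too.

(ii) The order of growth in Theorem \ref{T1}(ii) is optimal. Let $h$ be the
outgoing radial free wave, and let $\chi$ be smooth, zero near $\overline B$ and
one near $\{|x|\ge2\}$. Then $R(k)[-\Delta,\chi]h=\chi h$, which gives
$\|R(k)\|_3\ge e^{c|k|}$ on the ray, for every $V$.

(iii) We do not know whether Theorem \ref{T2} holds for every non-radial $V$
when $n\ge2$. Nor do we obtain asymptotic formulas for the $\gamma_j$, as
\cite{CH} does for its class of potentials.
\end{Note}

\section{Proofs of Main Results}

\subsection{Integral reformulation}
In the auxiliary results $V$ may be complex, unless stated otherwise, with
$\|V\|_\infty\le M$. We use the following standard properties of the free
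resolvent \cite{DZ}, \cite{Va}, \cite{Vo}. For $l\in\ZZ$ the difference
$R_0(ke^{i\pi l})-R_0(k)$ has the kernel
\begin{equation}\label{jump}
 c_{n,l}\,k^{n-2}\int_{S^{n-1}}e^{ik\omega\cdot(x-y)}d\omega .
\end{equation}
For $|k|\ge1$ and bounded $\arg k$,
\begin{equation}\label{free}
 \|R_0(k)\|_{L^2(B_a)\to H^j(B_a)}\le C|k|^{j-1}e^{C|\Im k|},\qquad j=0,1,
\end{equation}
and the exponential can be dropped if $0\le\arg k\le\pi$.

Let $G=G_V(k)=1_BR_V(k)1_B$, acting on $L^2(B)$. Then
\begin{equation}\label{id}
\begin{gathered}
 G=(I+G_0V)^{-1}G_0,\qquad (I+G_0V)^{-1}=I-GV,\\
 R_V=R_0-R_0VR_0+R_0VGVR_0 .
\end{gathered}
\end{equation}
So the poles of $R_V$ are those of $G$, and they are the points where
$I+G_0(k)V$ is not invertible. A \emph{resonant state} at $k$ is a solution
$u\in L^2(B)$ of $u=-G_0(k)Vu$. It satisfies $-\Delta u+Vu=k^2u$ in $B$. The
operator $G$ is symmetric for the bilinear pairing: $G^t=G$.

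For $K=2^m$, $m\ge1$, put
\[
 \Sigma_K=\{K^{-1}\le|k|\le e^{16}K,\ |\arg k|\le18\}.
\]
We often use the coordinate $\zeta$ defined by $k=iKe^\zeta$. For large $K$ the
disk $|\zeta|\le16$ lies in $\Sigma_K$. The disk $|\zeta|<5$ covers the set
$K\le|k|\le2K$, $|\arg k|\le\pi$. Constants $C,c>0$ are independent of $K$, and
``$K$ large'' means large in terms of $n$ and $M$.

\subsection{Regularity of the Green's function}
Let $\mathcal P\subset L^2(B)$ be the space of polynomials of degree at most
$C_0K$, where $C_0$ is a large absolute constant.

\begin{Lemma}\label{split}
For large $K$ and $k\in\Sigma_K$ we have $G_0(k)=A_0+A_1$. Here $A_1$ commutes
with rotations, has range in $\mathcal P$, and $\|A_1\|\le e^{CK}$. The operator
$A_0$ differs in norm by at most $e^{-K}$ from $G_0(k')$, for some
$k'=ke^{i\pi l}$ with $0\le\arg k'\le\pi$. Moreover
\begin{equation}\label{smooth}
 \|A_0\|_{L^p(B)\to W^{1,p'}(B)}\le K^{C(n)}\qquad
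 \Big(2\le p\le p'\le\infty,\ \ \frac1p-\frac1{p'}\le\frac1{2n}\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Write $G_0(k)-G_0(k')$ in the form \eqref{jump}, and let $A_1$ be obtained by
replacing the exponential with its Taylor polynomial of degree
$\lfloor C_0K\rfloor$. For large $C_0$ the remainder kernel and its gradient are
$O(e^{-2K})$. The Hankel function formula for the kernel of $G_0(k')$ shows that
this kernel and its gradient are bounded by $K^{C(n)}|x-y|^{1-n}$. Young's
inequality gives \eqref{smooth}.
\end{proof}

The exponentially large part of $G_0$ thus takes values in a space on which
derivatives cost only a power of $K$. This property passes to $G$. We norm
$W^{1,\infty}(B)$ by the larger of the supremum and the Lipschitz constant.

\begin{Lemma}\label{reg}
There is $b=b(n)\ge1$ such that, for large $K$ and $k\in\Sigma_K$, there are
operators $\mathcal E,\mathcal M$ with
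\[
 \|\mathcal E\|\le K^b,\qquad\|\mathcal M\|_{L^2\to W^{1,\infty}}\le K^b,
\]
and with the following properties. If $k$ is not a pole, then
$G=\mathcal E+\mathcal MG\mathcal M^t$. Every resonant state at $k$ satisfies
$u=\mathcal Mu$.
\end{Lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection on $\mathcal P$. Markov's inequality on
the ball, $\|\nabla f\|_\infty\le(\deg f)^2\|f\|_\infty$, implies
$\|\Pi\|_{L^2\to W^{1,\infty}}\le K^{C(n)}$. Put
\[
 A=(I-\Pi)G_0=(I-\Pi)A_0,\qquad\mathcal T=\Pi-AV .
\]
Both operators satisfy \eqref{smooth}, with a larger exponent depending only on
$n$. Hence $\mathcal M=\mathcal T^n$ maps $L^2$ to $W^{1,\infty}$ with norm at
most $K^{C(n)}$.

Applying $I-\Pi$ to $u=-G_0Vu$ gives $u=\mathcal Tu$. Applying it to
$G=G_0-G_0VG$ gives $G=A+\mathcal TG$. By iteration,
$G=\mathcal E_1+\mathcal MG$ with $\mathcal E_1=\sum_{j<n}\mathcal T^jA$.
Transposing, $G=\mathcal E_1^t+G\mathcal M^t$. Substituting this in the previous
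identity proves the lemma, with
$\mathcal E=\mathcal E_1+\mathcal M\mathcal E_1^t$.
\end{proof}

\subsection{The poles for large $k$}
Let $q=n+1$ and define
\[
 d(k,V)=\det{}_q(I+G_0(k)V),\qquad
 D(k,V)=\det\big(I-(-G_0(k)V)^q\big)=\prod_{\omega^q=1}d(k,\omega V),
\]
where $\det_q$ is the regularized determinant \cite{GK}. Both are holomorphic in
$k$ and $V$, and the zeros of $d(\cdot,V)$ are the poles. A zero is simple
exactly when $(I+G_0V)^{-1}$ has a first order pole with residue of rank one
\cite[Appendix C]{DZ}. By \eqref{id} and symmetry, this is equivalent to the
pole being simple in our sense. In that case $u_j=\Gamma_j|_B$ is a resonant
state and $\Gamma_j=-R_0(k_j)Vu_j$.

\begin{Lemma}\label{det}
For large $K$ we have $\log|D|\le K^C$ on $\Sigma_K$. The function $d$ has at
most $K^C$ zeros in $|\zeta|\le8$, and
$\iint_{|\zeta|<8}\log^+(1/|D|)\le K^C$.
\end{Lemma}

\begin{proof}
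The singular values of the embedding $H^1(B)\to L^2(B)$ are $O(j^{-1/n})$. By
Lemma \ref{split}, $s_j(G_0)\le e^{CK}$ and
$s_{j+\dim\mathcal P}(G_0)\le K^Cj^{-1/n}$. Weyl's inequality
$|D|\le\prod_j(1+M^qs_j(G_0)^q)$ gives the first claim. At $\zeta=0$,
\eqref{free} gives $s_j(G_0)\le C\min(K^{-1},j^{-1/n})$, so $|D|\ge1/2$ there.
The other claims follow from Jensen's formula and the sub-mean value inequality
for $\log|D|$.
\end{proof}

We also need the motion of a simple pole. Let $\partial_\phi$ denote the
derivative with respect to $V$ in the direction $\phi$. By \eqref{id},
\begin{equation}\label{der}
 \partial_\phi G=-G\phi G,\qquad \partial_kG=(I-GV)G_0'(I-VG).
\end{equation}
Comparing the second order poles on the two sides of each identity, we get
\begin{equation}\label{speed}
 \partial_\phi\log k_j=\frac1{2k_j^2}\int\phi u_j^2,\qquad
 (Vu_j,G_0'(k_j)Vu_j)=2k_j .
\end{equation}
The second formula, with \eqref{free} and Cauchy's estimate, yields
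\begin{equation}\label{lower}
 \|u_j\|^2\ge e^{-CK}\qquad\text{if }|\zeta_j|\le6 .
\end{equation}

\subsection{Local perturbations of the potential}
Fix a nonzero $\varphi\in C_c^\infty(B_{1/2})$ with $0\le\varphi\le1$. Put
\[
 \delta=K^{-3b-5},\qquad X_K=\{x\in\delta\ZZ^n:|x|\le1-\delta\},\qquad
 \phi_x=\phi_{K,x}=\varphi\big((\cdot-x)/\delta\big).
\]
For $x\in X_K$ the $\phi_x$ have disjoint supports in $B$ and a common integral
$v=c\delta^n$. Every point of $B$ is within $C\delta$ of $X_K$. Let
$\mathcal F_K$ consist of the $\phi_x$ and the sums $\phi_x+\phi_y$ with
$x\ne y$. It has at most $K^C$ elements.

\begin{Lemma}\label{sample}
Let $K$ be large, and let $u\ne0$ be a resonant state at $k\in\Sigma_K$.

{\rm(i)} For some $x\in X_K$ we have $|\int\phi_xu^2|\ge K^{-C}\|u\|^2$.

{\rm(ii)} If $V$ is real, $|\Im k^2|\ge1/K$ and $|\alpha|=1$, then for some
$x\in X_K$ we have $|\Im(\alpha\int\phi_xu^2)|\ge K^{-C}\|u\|^2$.
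\end{Lemma}

\begin{proof}
Normalize $\sup|u|=1$. By Lemma \ref{reg}, $u$ has Lipschitz constant at most
$L=K^{b+1}$. So $\int\phi_xu^2=v\,(u(x)^2+O(L\delta))$, which gives (i).

For (ii), absorb $\alpha^{1/2}$ into $u$ and write $u=u'+iu''$ with $u',u''$
real. Suppose that $|\Im\int\phi_xu^2|\le v\delta$ for all $x$. Then
$|u'u''|\le CL\delta$ on $B$. Near a maximum point of $|u|$ there is a ball
$B'\subset B$ of radius $1/(10L)$ on which one of the two parts has constant
sign and modulus at least $1/2$. Say it is $u'$; the other case is symmetric.
Then $|u''|\le CL\delta$ on $B'$. We test the equation
\[
 -\Delta u''+(V-\Re k^2)u''=(\Im k^2)\,u'
\]
against a nonnegative bump function adapted to $B'$. This gives
$|\Im k^2|\le CL^2\cdot L\delta=CK^{-2}$, a contradiction.
\end{proof}

The next statement is the main deterministic step.

\begin{Proposition}\label{key}
There is $C_1$ such that the following holds for large $K$. If $k\in\Sigma_K$ is
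not a pole and $\lambda=\|G_V(k)\|\ge K^{C_1}$, then there are
$\phi\in\mathcal F_K$ and $z\in\CC$ with
\[
 |z|\le K^{C_1}/\lambda,\qquad d(k,V+z\phi)=0 .
\]
\end{Proposition}

\begin{proof}
Write $(\mathcal Mf)(x)=(m_x,f)$. By Lemma \ref{reg}, the operator
$S=G-\mathcal E$ has the symmetric kernel $S(x,y)=(m_x,Gm_y)$, with Lipschitz
constant at most $K^{2b}\lambda$ in each variable. Since $\|S\|\ge\lambda/2$ and
$\delta K^{2b}\le1/K$, the maximum $\beta$ of $|S|$ on $X_K\times X_K$ satisfies
$\beta\ge c\lambda$.

If $|S(x,x)|\ge\beta/2$ for some $x\in X_K$, take $\phi=\phi_x$ and let
$\mathbf S$ be the $1\times1$ matrix $S(x,x)$. Otherwise the maximum is attained
at a pair $x\ne y$, and we take
\[
 \phi=\phi_x+\phi_y,\qquad
 \mathbf S=\begin{pmatrix}S(x,x)&S(x,y)\\S(y,x)&S(y,y)\end{pmatrix}.
\]
Because $S(y,x)=S(x,y)$, we have $|\det\mathbf S|\ge3\beta^2/4$. In both cases
$\mathbf S$ has entries bounded by $\beta$ and an eigenvalue of modulus at least
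$\beta/2$.

Let $\mathbf S$ act on the span of the corresponding orthonormal functions
$(\phi_x/v)^{1/2}$, $(\phi_y/v)^{1/2}$, and as zero on the orthogonal
complement. Freezing the kernel $S$ on the supports, we obtain
\[
 \|v^{-1}\phi^{1/2}G\phi^{1/2}-\mathbf S\|\le K^b/v+C\delta K^{2b}\lambda
 \le C\beta/K,
\]
provided $C_1$ is large enough. Around the above eigenvalue draw a circle of
radius $\beta/8$ or $\beta/4$ which stays at distance at least $\beta/16$ from
the spectrum of $\mathbf S$. On it the resolvent of $\mathbf S$ is $O(1/\beta)$.
For large $K$ the Riesz projection therefore remains nonzero under the
perturbation. So $\phi^{1/2}G\phi^{1/2}$, and with it $G\phi$, has an eigenvalue
$\nu$ with $|\nu|\ge v\beta/4$. For $z=-1/\nu$ the operator
\begin{equation}\label{factor}
 I+G_0(V+z\phi)=(I+G_0V)(I+zG_V\phi)
\end{equation}
is not invertible, and $|z|\le C/(v\lambda)$.
\end{proof}

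\subsection{Almost sure bounds on the Green's function}
For $K=2^m$ put $Q=Q_K=e^{m^2}$. This grows faster than any power of $K$. Let
$\mu$ be the law of
\[
 W=\sum_{K}Q_K^{-1}\sum_{x\in X_K}\xi_{K,x}\,\phi_{K,x},
\]
where the $\xi_{K,x}$ are independent and uniformly distributed on $[-1,1]$. The
series converges in $\mathcal D$, uniformly in $\xi$. Hence $\mu$ has compact
support. Also $\|W\|_\infty\le1$.

Fix $V_0\in\mathcal V$, and let $V=V_0+W$ and $M=\|V_0\|_\infty+8$. For
$\phi\in\mathcal F_K$ and measurable $f\ge0$,
\begin{equation}\label{avg}
 \EE f(V)\le Q\,\sup_{V'}\int_{-1}^1f(V'+s\phi)\,ds ,
\end{equation}
where $V'$ ranges over $\mathcal V$ with $\|V'\|_\infty\le\|V_0\|_\infty+3$. For
$\phi=\phi_x$ this follows by integrating first in $s=\xi_x/Q$. For
$\phi=\phi_x+\phi_y$ use the variables $s=\xi_x/Q$ and $\xi_y-\xi_x\in[-2,2]$,
whose joint density is at most $Q/4$.

\begin{Proposition}\label{bound}
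Almost surely, for all large $K$,
\[
 \|G_V(k)\|\le Q^2\eta^{-4}
\]
whenever $|\zeta|\le7$, $0<\eta\le1$, and $\zeta$ is at distance at least $\eta$
from the poles.
\end{Proposition}

\begin{proof}
Fix $\phi$ and $V'$. Let $N(\zeta)$ be the number of zeros of
$z\mapsto D(k,V'+z\phi)$ in $|z|\le2$. Jensen's formula on $|z|\le4$ and Lemma
\ref{det} give
\[
 N(\zeta)\le K^C+C\log^+\frac1{|D(k,V')|},\qquad
 \iint_{|\zeta|<8}N\le K^C .
\]
The set of $s\in[-1,1]$ within $\epsilon\le1$ of one of these zeros has measure
at most $2\epsilon N(\zeta)$. Take $\epsilon=K^{C_1}/\lambda$, apply Proposition
\ref{key} and \eqref{avg}, and sum over $\phi$. We get
\[
 \EE\,\mathrm{Area}\{|\zeta|<8:\|G_V\|>\lambda\}\le K^CQ/\lambda
\]
for $\lambda\ge K^{C_1}$. For smaller $\lambda$ this is trivial. Hence
$\EE\iint_{|\zeta|<8}\|G_V\|^{1/2}\le K^CQ^{1/2}$. By the Borel--Cantelli lemma
the integral is almost surely at most $Q$ for all large $K$. Since
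$\|G_V\|^{1/2}$ is subharmonic away from the poles, the mean value inequality on
a disk of radius $\eta$ finishes the proof.
\end{proof}

Call a potential \emph{$K$-regular} if $\|G\|<Q^3$ on some circle $|\zeta|=r$
with $6<r<7$. By Lemma \ref{det}, one of these circles is at distance at least
$K^{-C}$ from the poles. So $V$ is almost surely $K$-regular for all large $K$.
In the same way there are almost surely radii $\rho_m\in[K,2K]$ such that, for
large $K$,
\begin{equation}\label{arcs}
 \|G_V(k)\|\le Q^3\qquad\text{for }|k|=\rho_m,\ |\arg k|\le\pi .
\end{equation}

\subsection{The size of the Gamow vectors}

\begin{Proposition}\label{simple}
Almost surely all poles with $|\arg k|<18$ are simple, and none of them lies on
the ray $\arg k=-\theta$.
\end{Proposition}

\begin{proof}
It suffices to consider poles in the interior of $\Sigma_K$, for a fixed large
$K$. Freeze all variables except $\xi=(\xi_{K,x})_{x\in X_K}$, and allow $\xi$
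to be complex. Near any of its zeros, $d$ is a nonvanishing factor times a
Weierstrass polynomial in $k$. Outside a proper analytic set of $\xi$, which
meets the real space in a null set, the roots are locally holomorphic in $\xi$
and have constant multiplicities. Countably many such neighborhoods suffice. So
we need only show that a root $\kappa(\xi)$ of locally constant multiplicity is
simple.

Suppose that $G$ has a pole of order at least two at $\kappa=\kappa(\xi)$. Then
$\|G(k)\|\ge c|k-\kappa|^{-2}$ for $k$ near $\kappa$. By Proposition \ref{key},
$k=\kappa(\xi')$ for some $\xi'$ with $|\xi'-\xi|=O(|k-\kappa|^2)$. Hence
$|k-\kappa|=O(|k-\kappa|^2)$, which is absurd.

Thus $G-\Lambda(\xi)/(\kappa^2-k^2)$ is holomorphic near $\kappa$, for all
nearby $\xi$. The operator $\Lambda$ is symmetric, of finite rank, and
holomorphic in $\xi$. Its range consists of resonant states. We can write
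$\Lambda=\sum_{i=1}^rw_i\otimes w_i$ with linearly independent $w_i$. The first
identity in \eqref{der} gives
$\Lambda\phi_x\Lambda=\partial_{\phi_x}(\kappa^2)\Lambda$, that is,
\[
 \int\phi_xw_iw_j=\delta_{ij}\,\partial_{\phi_x}(\kappa^2).
\]
If $r\ge2$, the nonzero state $u=w_1+iw_2$ has $\int\phi_xu^2=0$ for all $x$,
contrary to Lemma \ref{sample}(i). So $r=1$.

Finally, a simple pole on the ray has $|\Im k^2|\ge1/K$ once $K$ is large. By
\eqref{speed} and Lemma \ref{sample}(ii), its argument has nonzero gradient in
the real variables $\xi$. The corresponding $\xi$ thus lie on countably many
hypersurfaces.
\end{proof}

\begin{Proposition}\label{res}
Almost surely, for all large $K$, each pole with $|\zeta_j|\le6$ satisfies
\[
 \|u_j\|^2\le Q^6,\qquad|\arg k_j+\theta|\ge e^{-CK}.
\]
\end{Proposition}

\begin{proof}
The ray is the line $\Im\zeta=y_0$, where $y_0=-\theta-\pi/2$. Put
$h(y)=1+|y-y_0|^{-1/2}$. For $\phi\in\mathcal F_K$ let
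\[
 f_\phi(V)=\sum_j\Big(|\partial_\phi\Re\zeta_j|
 +h(\Im\zeta_j)\,|\partial_\phi\Im\zeta_j|\Big)
\]
if $V$ is $K$-regular, and $f_\phi(V)=0$ otherwise. The sum is over the simple
poles with $|\zeta_j|\le6$, and $0\cdot\infty=0$. We claim that
\begin{equation}\label{var}
 \int_{-1}^1f_\phi(V'+s\phi)\,ds\le K^CQ^3 .
\end{equation}

The $s\in[-1,1]$ for which $V'+s\phi$ is $K$-regular are covered by $CQ^3$
intervals $I=\{|s-s_0|\le Q^{-3}/4\}$ whose centers $s_0$ have the same
property. Fix one of them, and let $|\zeta|=r$ be the circle associated with
$s_0$. By \eqref{factor}, $d(\cdot,V'+s\phi)$ has no zeros on this circle for
complex $s$ with $|s-s_0|<Q^{-3}$. So it has a fixed number $N\le K^C$ of zeros
$\zeta_i(s)$ inside, and their symmetric functions are holomorphic in $s$. For
$y\in[-7,7]$ the function
\[
 \Psi_y(s)=\prod_{i,j=1}^N
 \Big(\frac{\zeta_i(s)-\overline{\zeta_j(\bar s)}}{2i}-y\Big)
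\]
is therefore holomorphic in this disk, and bounded by $14^{N^2}$. It vanishes at
every real $s$ for which some $\Im\zeta_i(s)$ equals $y$. By Jensen's formula,
the number of pairs $(s,i)$ with $s\in I$ and $\Im\zeta_i(s)=y$ is at most
\[
 CN\big(N^2+\log^+(1/|\Psi_y(s_0)|)\big).
\]
Now $\int_{-7}^7h(y)\log^+(1/|y-w|)\,dy\le C$ uniformly in $w\in\CC$. Hence the
integral of this number against $h(y)\,dy$ is at most $CN^3$. Simple poles are
locally smooth functions of $s$, so the change of variables formula with
multiplicities gives
\[
 \int_I\sum_jh(\Im\zeta_j)\,|\partial_s\Im\zeta_j|\,ds\le CN^3 .
\]
The real parts are treated in the same way, using the factors
$\frac12(\zeta_i(s)+\overline{\zeta_j(\bar s)})-y$. This proves \eqref{var}.

By \eqref{avg}, $\EE\sum_\phi f_\phi(V)\le K^CQ^4$. So almost surely, for all
large $K$, we have $\sum_\phi f_\phi(V)\le Q^5$, the potential $V$ is
$K$-regular, and the poles are simple. Then \eqref{speed} and Lemma
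\ref{sample}(i) give $\|u_j\|^2\le K^CQ^5\le Q^6$. If $\arg k_j$ is close to
$-\theta$, Lemma \ref{sample}(ii) applies as well and gives
\[
 K^{-C}\|u_j\|^2\,|\arg k_j+\theta|^{-1/2}\le Q^5 .
\]
The second bound now follows from \eqref{lower}.
\end{proof}

\subsection{The inverse Laplace transform}

\begin{Lemma}\label{contour}
Let $V\in\mathcal V$ have no poles on the ray $\arg k=-\theta$. Suppose that,
for large $|k|$,
\begin{equation}\label{hyp}
 \|G(k)\|\le\exp\big(C|k|+C|\Im k|\log|k|\big)
\end{equation}
on this ray and on arcs $\{|k|=\rho_m,\ -\theta\le\arg k\le0\}$ with
$\rho_m\to\infty$. Then the conclusions of Theorem \ref{T2} hold for this
$\theta$.
\end{Lemma}

\begin{proof}
Fix $a$ with $\operatorname{supp}\psi_0\subset B_a$. By \eqref{free} and
\eqref{id}, the bound \eqref{hyp} holds also for $\|R(k)\|_a$. By the same
formulas and a Neumann series, there is $c>0$ such that
\begin{equation}\label{log}
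 \|R(k)\|_a\le C\quad\text{for large $|k|$ with }
 -\theta\le\arg k\le\pi-\theta,\ \ \Im k\ge-c\log|k| .
\end{equation}
Let $\mathcal C_m$ follow $\mathcal C$ up to the point $\rho_me^{-i\theta}$,
then go up the arc to the curve $\Im k=-c\log|k|$, and then follow that curve to
infinity.

First let $\psi_0\in C_c^\infty(B_a)$. For $t>0$,
\[
 \psi(t)=\frac1{2\pi i}\int_{\RR+i}e^{-iEt}(H-E)^{-1}\psi_0\,dE,\qquad E=k^2 .
\]
In the region \eqref{log} we have
$R(k)\psi_0=k^{-2}(R(k)H\psi_0-\psi_0)=O(1/|E|)$ in $L^2(B_a)$. Jordan's lemma
lets us move the contour to $\mathcal C_m$. We obtain \eqref{dec}, with
$\mathcal C_m$ in place of $\mathcal C$ and with the sum restricted to
$|k_j|<\rho_m$. All terms are now bounded operators on $L^2(B_a)$, so the
identity extends to every $\psi_0\in L^2(B_a)$.

On the parts of $\mathcal C$ and $\mathcal C_m$ where they differ,
\[
 |e^{-ik^2t}|\le e^{-2t\cos\theta\,|k||\Im k|},\qquad|\Im k|\ge c\log|k| .
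\]
By \eqref{hyp} and \eqref{log}, the integrand there is
$O(e^{-c't|k|\log|k|})$ for some $c'>0$. So the integrals over $\mathcal C_m$
converge to $\Phi(t)$.

If $n$ is odd, shrink the small arc of $\mathcal C$. Since
$2kR(k)=-2P_0/k+O(1)$, this half circle contributes $P_0\psi_0$ in the limit.
With $p=ik^2$, the two rays combine to $\int e^{-pt}F(p)\,dp$, with $F$ as in
\eqref{F}. The function $F$ is analytic on the ray, and it grows
subexponentially in $p$ by \eqref{hyp}. So $\tilde\psi$ is Borel summable, and
the integral is its sum.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Part (i) follows from Propositions \ref{simple} and \ref{res}, since
$\log Q=(\log_2K)^2$.

There are no poles on the ray, by Proposition \ref{simple}. For large $K$, the
points of the ray with $K\le|k|\le2K$ are at $\zeta$-distance at least $e^{-CK}$
from the poles, by Proposition \ref{res}. Proposition \ref{bound} gives
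$\|G\|\le e^{CK}$ at these points, and (ii) follows from \eqref{free} and
\eqref{id}.

By this bound and \eqref{arcs}, Lemma \ref{contour} applies. From
$\Gamma_j=-R_0(k_j)Vu_j$, (i), \eqref{free} and interior elliptic estimates, we
get $\|\Gamma_j\|_{C^1(B_a)}\le e^{C_a|k_j|}$. By \eqref{log},
$\Re\gamma_j\ge c|k_j|\log|k_j|$ for large $k_j\in\Omega_\theta$. This proves
the estimate in (iii). There are at most $K^C$ poles in $\Omega_\theta$ with
$K\le|k_j|\le2K$, so the series converges absolutely.

Since $\inf_j\Re\gamma_j>0$, the sum of the series is exponentially small as
$t\to\infty$. Part (iv) then follows from Lemma \ref{contour} and Watson's
lemma. \qed

\subsection{Proof of Corollary \ref{compl}}
Let $f\in L^2(B)$ satisfy $(\Gamma_j,f)=0$ for all $j$, and put
$h(k)=(\bar f,G(k)f)$. As all poles are simple, $k^2h(k)$ is entire. By
\eqref{arcs} and the maximum principle it has order zero.

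The function $f$ is orthogonal to the $\psi_l$, so its spectral measure $\sigma$
is carried by $[0,\infty)$, and
\[
 y^2h(iy)=\int\frac{y^2}{E+y^2}\,d\sigma(E),\qquad y>0 .
\]
This is bounded. An entire function of order less than $1/2$ which is bounded on
a ray is constant. So the right side does not depend on $y$, which forces
$\sigma$ to be concentrated at $0$. Thus $Hf=0$. Since $f$ has compact support,
unique continuation gives $f=0$. \qed

\subsection{Proof of Theorem \ref{T2}}
If $n\ge2$, let $T_\ell(k)$ be the restriction of $G_0(k)V$ to the radial
multiples of one spherical harmonic of degree $\ell$. Then $G_0V$ is an
orthogonal sum of copies of the $T_\ell$. If $n=1$, use the single block
$T_0=G_0V$.

On each block the operator \eqref{jump} has rank at most two. The embedding
$H^1\to L^2$ has singular values $O(1/j)$ on each block, uniformly in $\ell$,
because the angular part of the Dirichlet form is nonnegative. By \eqref{free},
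for $|k|\ge1$ and bounded $\arg k$,
\[
 s_1(T_\ell)\le Ce^{C|\Im k|},\qquad
 s_j(T_\ell)\le C\min(|k|^{-1},j^{-1})\quad(j\ge3).
\]
The second bound holds for all $j$ if $0\le\arg k\le\pi$. Put
$\Delta_\ell=\det(I-T_\ell^2)$. Uniformly in $\ell$, we get
$|\Delta_\ell|\le Ce^{C|\Im k|}$, and $|\Delta_\ell|\ge1/2$ for large $|k|$ with
$0\le\arg k\le\pi$. The inequality
$\|(I+T)^{-1}\|\le\det(I+|T|)/|\det(I+T)|$ for trace class $T$
\cite[Chapter V]{GK}, applied to $-T_\ell^2$, gives
\[
 \|(I+T_\ell)^{-1}\|\le Ce^{C|\Im k|}/|\Delta_\ell| .
\]

Let $K$ be large and $|\zeta|\le16$. The operator $A_1$ of Lemma \ref{split}
vanishes on the blocks with $\ell>C_0K$, so $\|T_\ell\|\le1/2$ for these $\ell$.
By Jensen's formula, the remaining $\Delta_\ell$ have together a set $Z_K$ of at
most $CK^2$ zeros in $|\zeta|\le8$.

Let $k=\rho e^{-i\tau_0}$, with $K\le\rho\le2K$ and $0\le\tau_0\le\pi/2$, be at
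$\zeta$-distance at least $K^{-3}$ from $Z_K$. Put $\tau=\max(\tau_0,1/\rho)$.
On the disk of radius $4\tau$ about $\log\rho$, in the variable $\log k$, we have
$\log|\Delta_\ell|\le C\tau\rho$. At its center $|\Delta_\ell|\ge1/2$. So
$\Delta_\ell$ has at most $C\tau\rho$ zeros in the concentric disk of radius
$2\tau$. Dividing them out and applying Harnack's inequality, we find
$\log|\Delta_\ell(k)|\ge-C\tau\rho\log K$. Therefore
\[
 \|G(k)\|\le\exp\big(C(1+|\Im k|)\log|k|\big).
\]

Since $\sum_KK^2\cdot K^{-3}<\infty$, almost every ray contains no pole and
stays at distance at least $K^{-3}$ from $Z_K$ for all large $K$. For large $K$
we can also choose $\rho_m\in[K,2K]$ so that the arc $|k|=\rho_m$ stays at that
distance from $Z_K$. Lemma \ref{contour} completes the proof. \qed

\section{Example: smooth potentials with divergent expansions}

Here we prove Theorem \ref{T3}. On radial functions, written as
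$r^{(1-n)/2}y(r)$, the stationary equation is
\[
 -y''+\Big(\frac{(n-1)(n-3)}{4r^2}+V\Big)y=k^2y .
\]
Let $f(r,k)$ be the outgoing solution for $V=0$. Let $y_V(r,k)$ be the solution
regular at the origin (even, if $n=1$), with a normalization at $r=0$
independent of $V$. The Bessel asymptotics and the Volterra equation for $y_V$
\cite[Chapter 12]{Ne} show that, with suitable normalizations,
\begin{equation}\label{wkb}
 f,\ y_V=e^{ikr}\big(1+O(1/k)\big),\qquad f',\ y_V'=O(|ke^{ikr}|).
\end{equation}
This holds as $k\to\infty$ in any closed subsector of the open fourth quadrant,
uniformly for $r\in[r_0,1]$, $r_0>0$, and for $\|V\|_\infty\le M$.

Let $J_V(k)=(fy_V'-f'y_V)|_{r=1}$ and $\chi=r^{(n-1)/2}\psi_0$. Up to a nonzero
constant,
\[
 g_V(k)=\frac1{J_V(k)}\iint\chi(r)\chi(r')\,
 y_V(\min(r,r'))\,f(\max(r,r'))\,dr\,dr' .
\]
At a large zero $k_0$ of $J_V$ in such a subsector we have
$y_V=(1+O(1/k_0))f$ for $r\ge1$. The double integral then equals
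$(1+O(1/k_0))\beta(k_0)^2$, where $\beta(k)=\int\chi f\,dr$. The function $\beta$
does not depend on $V$. Its zeros are isolated, because $f(\cdot,i)$ is a
multiple of a positive function and so $\beta(i)\ne0$.

\begin{Lemma}\label{place}
Let $V\in\mathcal D$ be radial and supported in $r\le r_0<1$, and let
$0<\theta'<\pi/2$. For every neighborhood $U$ of $0$ in $\mathcal D$ and all
large $\rho$, there are radial $W\in U$ for which $J_{V+W}$ vanishes at
$k_0=\rho e^{-i\theta'}$, with $J_{V+W}'(k_0)$ nonzero and arbitrarily small.
\end{Lemma}

\begin{proof}
Fix $r_1\in(r_0,1)$ and put $z_0=e^{-i\theta'}$. Since $\Re z_0\ne0$, the real
and imaginary parts of $e^{2iz_0s}$ and $se^{2iz_0s}$ are linearly independent
on $(0,1)$. So there are real $\chi_1,\dots,\chi_4\in C_c^\infty(0,1)$ such
that, with $\hat\chi_j(z)=\int\chi_j(s)e^{2izs}ds$, the map
\[
 w\mapsto\Big(\sum_jw_j\hat\chi_j(z_0),\ \sum_jw_j\hat\chi_j'(z_0)\Big)
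\]
is a real linear isomorphism $\RR^4\to\CC^2$. For $|w|\le1$ put
$W(r)=\sum_jw_j\chi_j(\rho(r-r_1))$. Differentiating the Wronskian gives
\[
 J_{V+W}=(fy_V'-f'y_V)\big|_{r=r_0}+\int_{r_0}^1Wf\,y_{V+W}\,dr .
\]
Let $k=\rho z$, with $z$ in a small fixed disk about $z_0$. By \eqref{wkb},
\[
 \tilde J(z,w):=\rho e^{-2ikr_1}J_{V+W}(k)
 =\sum_jw_j\hat\chi_j(z)+O(|w|/\rho)+O(e^{-c\rho}).
\]
By Cauchy's estimate this may be differentiated in $z$ at $z_0$. For large
$\rho$ and any $0<\epsilon\le e^{-c\rho}$, Brouwer's fixed point theorem
provides $w$ with
\[
 |w|\le Ce^{-c\rho},\qquad\tilde J(z_0,w)=0,\qquad
 \partial_z\tilde J(z_0,w)=\epsilon .
\]
Every derivative of $W$ is exponentially small in $\rho$, uniformly in
$\epsilon$. Hence $W\in U$ for large $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The radial functions in $\mathcal D$ form a Fr\'echet space, in which those
supported in smaller balls are dense. For $m,m'\ge1$, let $U_{m,m'}$ be the set
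of $V$ for which the integral in (i) exceeds $m'$. Let $U'_m$ be the set of $V$
for which $J_V$ has a simple zero $k_0\in\Omega_\theta$ with $|k_0|>m$ and
$|\Res_{k_0}g_V|>e^{|k_0|^3}$. The first set is open by Fatou's lemma. The
second is open because simple zeros and their residues depend continuously on
$V$.

Apply Lemma \ref{place} with $\rho>m$ and $\beta(k_0)\ne0$. For $\theta'=\theta$
it gives a pole of $g_{V+W}$ on the ray, so the integral in (i) is infinite. For
$\theta'=\theta/2$ it gives a first order pole in $\Omega_\theta$ with
arbitrarily large residue, $\rho$ being fixed. Thus all these sets are dense,
and Baire's theorem gives (i) and (ii).

For the consequences, note that $|e^{-ik^2t}|\ge e^{-t|k|^2}$, that $g_V$ is
bounded for large $k$ on the ray $\arg k=\pi-\theta$, and that at the poles in
(ii)
\[
 (\psi_0,\mathcal G_j(t)\psi_0)=-2k_je^{-ik_j^2t}\Res_{k_j}g_V .\qedhere
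\]
\end{proof}

\end{document}
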